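\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cond}{cond}

\title{Optimal-order multigrid preconditioners for semismooth Newton systems with arbitrary inactive sets\\ and no coarse-grid restriction}
\author{Claude}
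\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each semismooth Newton step for a control-constrained problem with a smoothing forward operator $K$ leads to a principal submatrix of a discretization of $K^*K+\beta I$. For piecewise constant controls, Dr\u{a}g\u{a}nescu and Saraswat approximated its inverse within spectral distance $C(h+\mu)/\beta$, where $\mu$ measures the boundary of the inactive set, provided this quantity is small already on the coarsest grid. We construct a multigrid preconditioner with spectral distance at most $C\ln(1+h^p/\sqrt\beta)$, where $p$ is the order of the discretization. The bound holds for every inactive set, every $\beta\in(0,1]$, a fixed coarsest grid, and discontinuous controls of any degree. Under our hypotheses it is best possible for preconditioners that do not apply the fine-level operator. For distributed control of the Poisson equation on a convex domain with continuous piecewise linear elements, the condition number is bounded independently of $h$, $\beta$, and the inactive set. On a mesh with $N$ unknowns that preconditioner costs $O(N)$ operations in three dimensions and $O(N\log^2N)$ in two.
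\end{abstract}

\section{Introduction}
\label{sec:intro}
This article concerns the linear systems that must be solved in order to compute the minimizer of
\begin{equation}
\label{eq:prob}
\min_{u\in L^2(\Omega)}\ \frac12\|Ku-y_d\|^2+\frac\beta2\|u\|^2,\qquad u_a\le u\le u_b\ \text{ a.e.}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $K$ is a linear smoothing operator on $L^2(\Omega)$, and $0<\beta\le1$. Standard examples are $K=(-\Delta)^{-1}$, which gives the distributed control of the Poisson equation, and the integral operators of image deblurring.

Without the bounds, \eqref{eq:prob} is a linear equation for the operator $K^*K+\beta I$. Multilevel methods for it were developed by King~\cite{King}, Rieder~\cite{Rieder}, and Hanke and Vogel~\cite{HV}, among others. The preconditioner of Dr\u{a}g\u{a}nescu and Dupont~\cite{DD} is within spectral distance $Ch^p/\beta$ of the inverse, where $h$ is the mesh size and $p$ the order of the discretization, if the coarsest grid is fine enough in relation to $\beta$. For the unconstrained Poisson control problem, preconditioners that are uniform in $h$ and $\beta$ are also known; see, e.g.,~\cite{PW}.

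With the bounds present, a step of the semismooth Newton method (SSNM)~\cite{HIK} requires inverting the compression $H$ of the discrete Hessian to the unknowns currently considered inactive. Dr\u{a}g\u{a}nescu~\cite{D14} obtained essentially the distance $C\sqrt h/\beta$ for piecewise linear controls. The work closest to ours is that of Dr\u{a}g\u{a}nescu and Saraswat~\cite{DS}. For piecewise constant controls on level $j$, their two-grid and multigrid preconditioners $Z$ satisfy
\begin{equation}
\label{eq:DS}
d(Z,H^{-1})\le C\beta^{-1}(h_j+\mu_j),
\end{equation}
where $d$ is the spectral distance and $\mu_j$ is the volume by which the inactive domain grows when it is covered by coarse elements~\cite[Theorems 3.2 and 4.6]{DS}. This has three limitations. First, $\mu_j$ may be of order one, and the multigrid theorem assumes a regular behavior of $\mu_k$ across levels. Second, the base level $j_0$ must satisfy $h_{j_0}+\mu_{j_0}\le c\beta$. Third, the order is one; the existence of optimal-order preconditioners for higher-order controls is left open in~\cite[Section 6]{DS}.

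For elliptic constraints there are also preconditioners built from the differential operator, such as those of Herzog and Sachs~\cite{HS}, Schiela and Ulbrich~\cite{SU}, and Porcelli, Simoncini, and Tani~\cite{PST}. Their bounds for general active sets depend on $\beta$ or on the set. The preconditioner analyzed in the recent work~\cite{LOW} retains the active-set term and inverts it exactly. We know of no earlier preconditioner of nearly linear cost that is proved to be uniform in $h$, $\beta$, and the active set together.

We remove all three limitations. Using only some of the hypotheses on $K$ made in~\cite{DS}, or their analogues of order $p$, we construct a symmetric positive definite $Z$ with
\begin{equation}
\label{eq:new}
d(Z,H^{-1})\le C\ln\Big(1+\frac{h_j^p}{\sqrt\beta}\Big)\le C\,\frac{h_j^p}{\sqrt\beta}
\end{equation}
for every inactive set and with no smallness assumption on any level. If applying the discrete forward operator costs $O(h^{-\gamma})$ with $\gamma>p$, then applying $Z$ also costs $O(h^{-\gamma})$, uniformly in $\beta$. For $\gamma=p$ at most a squared logarithm is lost. In the Poisson problem we can take $p=2$ even for piecewise constant controls. A bounded condition number is then guaranteed for $\beta\ge h_j^4$, whereas \eqref{eq:DS} needs $\beta\ge Ch_{j_0}$. For continuous piecewise linear controls no lower bound on $\beta$ is needed.

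The construction has two ingredients. The first is to truncate coarse functions to the inactive set, instead of keeping or discarding whole coarse basis functions. This device comes from Kornhuber's multigrid methods for obstacle problems~\cite{Korn}. The second is a cycle that replaces the base-level solve. We pass to a first-order system, split its skew-symmetric part into differences between consecutive levels, and update each difference at its own rate. The update is Tseng's forward-backward-forward step~\cite{Tseng}, and the nesting belongs to the family of sliding methods~\cite{Lan,ETBG}, whose recursive forms appear in~\cite{KB,NG}. The composition of transducers in~\cite{BJY} suggested that the errors of the levels could be made to add, and the work is distributed as in multilevel Monte Carlo~\cite{Giles}. What we need, and prove here, is that this cycle runs on nested spaces, defines a symmetric operator, and contracts in the energy norm with no loss depending on the number of levels.

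Section~\ref{sec:problem} contains the hypotheses. Section~\ref{sec:twogrid} treats the two-grid preconditioner and shows that \eqref{eq:new} is sharp. The multigrid preconditioner is the subject of Section~\ref{sec:multigrid}; the main result is Theorem~\ref{th:main}. Section~\ref{sec:appl} applies it to the two model problems of~\cite{DS}, and Section~\ref{sec:concl} lists what remains open. Continuous controls are treated in Appendix~\ref{sec:app}.

\section{Problem formulation}
\label{sec:problem}
Let $\Omega$ be a polyhedral Lipschitz domain. Let $(\T_k)_{k\ge0}$ be nested, shape-regular partitions of $\Omega$ into simplices or boxes, with mesh sizes satisfying
\begin{equation}
\label{eq:ref}
0<f_{low}\le h_{k+1}/h_k\le f_{high}<1 .
\end{equation}
Fix integers $p\ge1$ and $r\ge p-1$. We write $\U_k$ for the space of discontinuous piecewise polynomials of degree at most $r$ on $\T_k$, $N_k$ for its dimension, and $\pi_k$ for the $L^2$-projection onto it. By the Bramble--Hilbert lemma~\cite{BS},
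\begin{equation}
\label{eq:BH}
\|(I-\pi_k)v\|\le Ch_k^p\|v\|_{H^p(\Omega)} .
\end{equation}
All spaces are real. Unmarked norms, inner products, and adjoints are those of the Hilbert spaces involved. The operator $K$ is discretized by linear maps $K_k:\U_k\to L^2(\Omega)$.

\begin{condition}[smoothed approximation of order $p$]
\label{cond:sac}
There is a constant $C_1$ such that
\begin{enumerate}
\item[{\bf[a]}] $\max\big(\|Ku\|_{H^p(\Omega)},\|K^*u\|_{H^p(\Omega)}\big)\le C_1\|u\|$ for all $u\in L^2(\Omega)$;
\item[{\bf[b]}] $\|Ku-K_ku\|\le C_1h_k^p\|u\|$ for all $u\in\U_k$ and all $k$.
\end{enumerate}
\end{condition}

For $p=1$ and $r=0$ this follows from parts [a] and [b] of~\cite[Condition 2.1]{DS}. We do not need the $L^2$-$L^\infty$ stability that is also assumed there.

Fix the finest level $j\ge1$. We expand the control in linearly independent functions $\varphi_i\in\U_j$ and impose the bounds on the coefficients. This gives a bound-constrained quadratic program whose Hessian has the entries $\ip{K_j\varphi_i}{K_j\varphi_{i'}}+\beta\mathbf M_{ii'}$, with $\mathbf M$ the (possibly lumped) mass matrix. In its primal-dual active set form~\cite{HIK}, an SSNM step sets the coefficients outside an index set $\I$ to their bounds. It then solves for the others, using the rows and columns of the Hessian indexed by $\I$. In what follows $\I$ is an arbitrary nonempty index set.

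The {\bf inactive space} is $\X=\mathrm{span}\{\varphi_i:i\in\I\}$, with the inner product defined by $\mathbf M$. Let $F:\X\to L^2(\Omega)$ be the restriction of $K_j$. The submatrix to be inverted is the matrix of the bilinear form of the {\bf inactive Hessian}
\begin{equation}
\label{eq:H}
H=\beta I+F^*F:\X\to\X .
\end{equation}
The following is all that we use about $\X$ and $F$.

\begin{condition}[local structure]
\label{cond:loc}
There are an orthogonal decomposition $\X=\bigoplus_{\tau\in\T_j}\X^\tau$ and a linear map $E:L^2(\Omega)\to\X$ that sends functions supported in $\tau$ into $\X^\tau$, such that
\[
\dim\X^\tau\le C_2,\qquad \|E\|\le C_2,\qquad \|F-KE^*\|\le C_2h_j^p .
\]
\end{condition}

\begin{remark}
\label{rem:loc}
Condition~\ref{cond:loc} places no restriction on $\I$. For discontinuous controls of any degree at most $r$, each $\varphi_i$ is supported in one element and $\X$ carries the $L^2$ inner product. Take for $E$ the $L^2$-projection onto $\X$. Then $E^*$ is the inclusion, and the last inequality is Condition~\ref{cond:sac}[b]. For continuous piecewise linear controls with lumped mass matrix, the condition holds with $p=2$ by Lemma~\ref{lem:cont}. In both cases $C_2$ is independent of $j$ and $\I$.
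\end{remark}

Both conditions are assumed from now on. The letters $c,C$ denote positive constants that may depend on $\Omega$, $\T_0$, $p$, $r$, the shape regularity, and the constants in the hypotheses. They never depend on $j$, $\beta$, or $\I$.

\section{The two-grid preconditioner}
\label{sec:twogrid}
We define the {\bf coarse inactive spaces} by
\[
\X_k=E\,\U_k,\qquad \X_0\subseteq\X_1\subseteq\dots\subseteq\X_j\subseteq\X ,
\]
and let $\Pi_k$ be the orthogonal projection of $\X$ onto $\X_k$. For $0\le k<j$ the coarse forward operators are
\[
G_k=\pi_kK_k\pi_k,\qquad F_k=G_kE^*:\X\to L^2(\Omega),
\]
and we set $F_{-1}=0$. The range of $F_k^*=EG_k^*$ lies in $\X_k$, so
\begin{equation}
\label{eq:Fk}
F_k=\pi_kF_k\Pi_k .
\end{equation}
The two-grid preconditioner is
\begin{equation}
\label{eq:M}
M=(\beta I+F_{j-1}^*F_{j-1})^{-1}
=\big((\beta I+F_{j-1}^*F_{j-1})|_{\X_{j-1}}\big)^{-1}\Pi_{j-1}+\beta^{-1}(I-\Pi_{j-1}).
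\end{equation}

For piecewise constants this has a simple description. If $\Omega^{\rm I}$ is the union of the inactive fine elements, then $\X_k$ is spanned by the indicator functions of the sets $\tau\cap\Omega^{\rm I}$, $\tau\in\T_k$. In orthonormal bases the coarse matrix is $\beta\mathbf I+\Theta^{1/2}\mathbf G_k^T\mathbf G_k\Theta^{1/2}$. Here $\Theta$ is the diagonal matrix of volume fractions $|\tau\cap\Omega^{\rm I}|/|\tau|$, and the rows and columns with zero fraction are omitted. Apart from the projection of the state, the coarse matrix of~\cite{DS} results from rounding every positive fraction up to one.

The spectral distance~\cite{DD} between symmetric positive definite operators is
\[
d(A,B)=\sup_{u\ne0}\Big|\ln\frac{\ip{Au}{u}}{\ip{Bu}{u}}\Big| .
\]
It is a metric, and it equals the maximum of $|\ln\lambda|$ over the eigenvalues $\lambda$ of $AB^{-1}$. Hence $d(A^{-1},B^{-1})=d(A,B)$. Also, $\cond(ZH)$, the ratio of the extreme eigenvalues of $ZH$, is at most $\exp(2d(Z,H^{-1}))$.

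\begin{theorem}
\label{th:twogrid}
There is a constant $C_3$, independent of $j$, $\beta$, and $\I$, such that
\[
d(M,H^{-1})\le2\ln\Big(1+C_3\frac{h_{j-1}^p}{\sqrt\beta}\Big).
\]
\end{theorem}

The proof follows two lemmas. The first one fixes $C_3$ for the rest of the article.

\begin{lemma}
\label{lem:approx}
There is a constant $C_3$ such that the numbers $\eps_k=C_3h_k^p$ satisfy
\[
\|F-F_k\|\le\eps_k,\qquad\|F_k-F_{k-1}\|\le\eps_k,\qquad 0\le k<j .
\]
\end{lemma}
\begin{proof}
We have
\[
K-G_k=(I-\pi_k)K+\pi_kK(I-\pi_k)+\pi_k(K-K_k)\pi_k .
\]
Since $\|K(I-\pi_k)\|=\|(I-\pi_k)K^*\|$, each term has norm at most $Ch_k^p$ by \eqref{eq:BH} and Condition~\ref{cond:sac}. Thus
\[
\|F-F_k\|\le\|F-KE^*\|+\|K-G_k\|\,\|E\|\le Ch_k^p .
\]
For $k\ge1$ the second estimate follows from the triangle inequality and \eqref{eq:ref}. For $k=0$ it follows from $\|F_0\|\le C_1C_2(1+h_0^p)$, because $C_3$ may depend on $h_0$.
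\end{proof}

The second lemma is elementary. The ratio of an approximation error to the square root of the regularization parameter is familiar from the unconstrained theory; cf.~\cite{Rieder,HV}.

\begin{lemma}
\label{lem:pert}
For linear maps $A,B:\X\to L^2(\Omega)$ and $\sigma>0$,
\[
d(\sigma^2I+A^*A,\ \sigma^2I+B^*B)\le2\ln(1+\|A-B\|/\sigma).
\]
\end{lemma}
\begin{proof}
In the product space $\X\times L^2(\Omega)$,
\[
\|(\sigma u,Au)\|\le\|(\sigma u,Bu)\|+\|A-B\|\,\|u\|\le(1+\|A-B\|/\sigma)\,\|(\sigma u,Bu)\| .
\]
Square this inequality, and then exchange $A$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:twogrid}]
We have $d(M,H^{-1})=d(M^{-1},H)$. Apply Lemma~\ref{lem:pert} with $A=F_{j-1}$, $B=F$, and $\sigma=\sqrt\beta$, and use Lemma~\ref{lem:approx}.
\end{proof}

Like the preconditioners of~\cite{DD,D14,DS}, ours never apply $K_j$. For such preconditioners only the constants in Theorem~\ref{th:twogrid} can be improved.

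\begin{proposition}
\label{prop:sharp}
Let $j\ge1$, $0<\beta\le1$, and $\X=\U_j$. There are an operator $K$ and two families of discretizations, equal on all levels $k\ne j$ and satisfying Condition~\ref{cond:sac} with $C_1=1$, whose Hessians $H'$, $H''$ have the following property. For every symmetric positive definite $Z$,
\[
\max\big(d(Z,(H')^{-1}),\,d(Z,(H'')^{-1})\big)\ge\frac12\ln\Big(1+\frac{h_j^p}{\sqrt\beta}\Big).
\]
\end{proposition}
\begin{proof}
Let $\phi=|\Omega|^{-1/2}$ and $Ku=\sqrt\beta\ip{u}{\phi}\phi$. In the first family, $K_k$ is the restriction of $K$ for every $k$. In the second we change only level $j$, setting $K_ju=(\sqrt\beta+h_j^p)\ip{u}{\phi}\phi$. With $\theta=h_j^p/\sqrt\beta$,
\[
\frac{\ip{H''\phi}{\phi}}{\ip{H'\phi}{\phi}}=\frac{1+(1+\theta)^2}{2}\ge1+\theta .
\]
So $d((H')^{-1},(H'')^{-1})\ge\ln(1+\theta)$, and the triangle inequality finishes the proof.
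\end{proof}

\section{The multigrid preconditioner}
\label{sec:multigrid}
The analysis of the W-cycles in~\cite{DD,D14,DS} requires consecutive Hessians to be spectrally close. This can fail on the levels with $\eps_k\gg\sqrt\beta$, which is why those cycles stop at a fine base level. The cycle below uses all levels down to $k=0$ and solves no coarse system.

\subsection{Construction and complexity}
Assume that for $k<j$ the operators $G_k$ and $G_k^*$ can be applied to an element of $\U_k$ in at most
\[
t_k=C_{op}h_k^{-\gamma}
\]
operations, where $\gamma>0$ and $t_k\ge N_k$. Operations are counted in exact arithmetic. The algorithm needs a value of $C_3$ for which Lemma~\ref{lem:approx} holds; any fixed overestimate will do.

We first describe the representation of $\X_k$. For $\tau\in\T_k$, let $\X_k^\tau$ be the image under $E$ of the functions in $\U_k$ supported in $\tau$. These spaces have bounded dimension, and by Condition~\ref{cond:loc} they form an orthogonal decomposition of $\X_k$. Suppose that we have orthonormal bases of them on level $k$, together with the corresponding local matrices of $E$. For $\tau\in\T_{k-1}$, restrict a polynomial basis on $\tau$ to the children of $\tau$ and apply those matrices. Gram--Schmidt orthogonalization of the resulting boundedly many vectors, with dependent ones discarded, gives the same data for $\tau$. On level $j$ we start in the same way from the spaces $\X^\tau$.

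This setup costs $O(\sum_{k\le j}N_k)=O(N_j+t_{j-1})$. Afterwards the inclusions $\X_{k-1}\to\X_k$ and $\U_{k-1}\to\U_k$ and their adjoints cost $O(N_k)$. The inclusion $\X_j\to\X$ and its adjoint cost $O(N_j)$. The map $F_k:\X_k\to\U_k$ and its adjoint cost $O(t_k)$.

Next we choose the parameters. Put
\begin{equation}
\label{eq:par}
\sigma=\max(\sqrt\beta,\eps_{j-1}),\qquad\delta=\frac{\eps_{j-1}}\sigma\le1,\qquad
\nu=\Big\lceil\log_2\frac8{\sqrt\delta}\Big\rceil,\qquad H_k=\sigma^2I+F_k^*F_k .
\end{equation}
Let $\ell$ be the smallest $k\in\{0,\dots,j-1\}$ with $\eps_k\le\sigma\sqrt\delta/16$, or $\ell=j-1$ if there is none. Define
\[
\mathcal C=\{0\le k\le\ell:\ \eps_k>(1-f_{high}^p)\,\sigma/8\},\qquad S=\sum_{k\in\mathcal C}\sqrt{\eps_kt_k}.
\]
For $k\in\mathcal C$, let $m_k$ be the smallest of the numbers $1,2,4,\dots$ that is at least $8\sigma^{-1}S\sqrt{\eps_k/t_k}$. For all other $k\le\ell+1$, let $m_k=1$. The set $\mathcal C$ is an initial segment, possibly empty, and $\eps_k/t_k$ decreases. Therefore $m_{k+1}$ divides $m_k$. Moreover,
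\begin{equation}
\label{eq:eta}
\eta:=\sum_{k=0}^\ell\frac{\eps_k}{m_k}\le\frac\sigma4,
\qquad\qquad
\sum_{k=0}^\ell m_kt_k\le Ct_\ell+\frac{16S^2}\sigma .
\end{equation}
Indeed, the indices in $\mathcal C$ contribute at most $\sigma/8$ to $\eta$ by the choice of $m_k$, and the others contribute at most $\sigma/8$ by \eqref{eq:ref}. The second bound uses $m_k\le1+16\sigma^{-1}S\sqrt{\eps_k/t_k}$ for $k\in\mathcal C$.

The cycle acts on the nested spaces $\W_k=\X_k\times\U_k\subset\X\times L^2(\Omega)$. Let $Q_k$ be the orthogonal projection onto $\W_k$, with $Q_{-1}=0$, and set
\[
A_k(u,y)=(F_k^*y,\,-F_ku),\qquad D_k=A_k-A_{k-1},\qquad\sigma_k=\sigma+\sum_{l=k}^\ell\eps_l .
\]
By \eqref{eq:Fk} and Lemma~\ref{lem:approx},
\begin{equation}
\label{eq:D}
D_k^*=-D_k,\qquad D_k=Q_kD_kQ_k,\qquad\|D_k\|\le\eps_k,\qquad A_\ell=\sum_{k=0}^\ell D_k .
\end{equation}
For $f\in\X_\ell$, the equation $(\sigma I+A_\ell)(u,y)=(f/\sigma,0)$ is equivalent to $H_\ell u=f$ and $y=F_\ell u/\sigma$. We solve it approximately as follows. The vectors $z_k\in\W_k$ are global variables, so they keep their values between recursive calls.

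\begin{algorithm}[$\mathrm{Cycle}(k,b)$ for $b\in\W_k$, with $\mathrm{Cycle}(-1,0)=0$]
\label{alg:cycle}\leavevmode
\begin{enumerate}
\item {\tt for} $i=1:m_k/m_{k+1}$
\item \qquad $g=b+(\eps_kI-D_k)z_k$
\item \qquad $x_i=\sigma_k^{-1}(I-Q_{k-1})g+\mathrm{Cycle}(k-1,Q_{k-1}g)$
\item \qquad $z_k\leftarrow x_i-\eps_k^{-1}D_k(x_i-z_k)$
\item {\tt end}
\item {\tt return} the arithmetic mean of the $x_i$
\end{enumerate}
\end{algorithm}

\begin{algorithm}[Definition of the multigrid preconditioner $Z$]
\label{alg:Z}\leavevmode
\begin{enumerate}
\item For $f\in\X_\ell$, let $Bf\in\X_\ell$ be the first component of $\mathrm{Cycle}(\ell,(f/\sigma,0))$, started with $z_0=\dots=z_\ell=0$.
\item $R=\sum_{i=0}^{\nu-1}(I-BH_\ell)^iB\,\Pi_\ell+\sigma^{-2}(I-\Pi_\ell)$.
\item $Z=2R-RH_{j-1}R$.
\end{enumerate}
\end{algorithm}

All these maps are linear. Step 2 consists of $\nu$ Richardson steps on level $\ell$. Step 3 is the Newton step for the inverse that is also used in~\cite{DD,DS}.

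\begin{proposition}
\label{prop:cost}
The setup and one application of $Z$ cost at most $C(N_j+t_{j-1}+\Lambda)$ operations, where
\begin{equation}
\label{eq:cost}
\Lambda=\begin{cases}
0,&\gamma>p,\\
j^2\,\delta\ln(2/\delta)\,t_{j-1},&\gamma=p,\\
\sigma^{-1}\ln(2/\delta),&\gamma<p .
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
In one application of $B$ the loop body on level $k$ is executed $m_k$ times. Each execution costs $O(t_k)$, not counting the recursive call. By \eqref{eq:eta}, the total cost is at most
\[
C\big(N_j+t_{j-1}+\nu t_\ell+\nu S^2/\sigma\big),\qquad\text{where }\nu\le C\ln(2/\delta).
\]
We have $\eps_\ell\ge c\sigma\sqrt\delta$. For $\ell\ge1$ this follows from $\eps_{\ell-1}>\sigma\sqrt\delta/16$ and \eqref{eq:ref}; for $\ell=0$ it follows from $\sigma\le\max(1,\eps_0)$. Hence $(h_{j-1}/h_\ell)^p=\sigma\delta/\eps_\ell\le C\sqrt\delta$, and
\[
\nu t_\ell\le C\ln(2/\delta)\,\delta^{\gamma/(2p)}t_{j-1}\le Ct_{j-1}.
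\]
The sum $S$ has at most $j$ terms, each a fixed multiple of $h_k^{(p-\gamma)/2}$ with $h_k\ge c\sigma^{1/p}$. If $\gamma>p$, geometric summation gives $S^2/\sigma\le C\sigma^{-\gamma/p}\le C\delta^{\gamma/p}t_{j-1}$, and the power of $\delta$ absorbs $\nu$. If $\gamma=p$, then $S^2/\sigma\le Cj^2/\sigma\le Cj^2\delta t_{j-1}$. If $\gamma<p$, then $S\le C$.
\end{proof}

\subsection{Analysis}
We unfold the recursion along an artificial time interval. Consider the call $\mathrm{Cycle}(\ell,b)$ with all $z_k$ initially zero. Number the executions of the loop body on level $k$ consecutively, across all calls, by $i=1,\dots,m_k$. Let $x_{k,i}$ be the vector computed in line 3 of execution $i$. Let $z_{k,i}$ and $z_{k,i+1}$ be the values of $z_k$ before and after that execution.

We assign to this execution the interval $J_{k,i}=[(i-1)/m_k,\,i/m_k)$. The executions that it triggers on level $k-1$ are then exactly those with $J_{k-1,i'}\subseteq J_{k,i}$. Put $z_k(s)=z_{k,i}$ for $s\in J_{k,i}$, and define a step function $w:[0,1)\to\W_\ell$ by
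\begin{equation}
\label{eq:w}
\Big(\sigma I+\sum_{k=0}^\ell\eps_kQ_k\Big)w(s)=b+\sum_{k=0}^\ell(\eps_kI-D_k)z_k(s).
\end{equation}
The mean of a function $\psi$ over $J_{k,i}$ is denoted by $[\psi]_{k,i}$.

\begin{lemma}
\label{lem:unfold}
We have $x_{k,i}=Q_k[w]_{k,i}$ for all $k$ and $i$. In particular, the call returns $\int_0^1w(s)\,ds$.
\end{lemma}
\begin{proof}
Let $g_{k,i}$ be the vector in line 2 of execution $i$ on level $k$. By downward induction on $k$,
\[
g_{k,i}=Q_k\Big(b+\sum_{l=k}^\ell(\eps_lI-D_l)z_l(s)\Big),\qquad s\in J_{k,i}.
\]
Apply $Q_k-Q_{k-1}$ to \eqref{eq:w}. The terms with index below $k$ lie in $\W_{k-1}$ and are annihilated, so
\[
\sigma_k(Q_k-Q_{k-1})w(s)=(I-Q_{k-1})g_{k,i},\qquad s\in J_{k,i}.
\]
Thus the first term in line 3 is $(Q_k-Q_{k-1})[w]_{k,i}$. This proves the claim for $k=0$. If the claim holds for $k-1$, the recursive call in line 3 returns $Q_{k-1}[w]_{k,i}$, and the claim follows for $k$.
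\end{proof}

The next estimate is the central one. The errors of the levels enter only through their sum $\eta$. We write $\|u\|_{H_\ell}^2=\ip{H_\ell u}{u}$.

\begin{lemma}
\label{lem:contr}
For all $u\in\X_\ell$,
\[
\|u-BH_\ell u\|_{H_\ell}\le\frac{2\eta}\sigma\|u\|_{H_\ell}\le\frac12\|u\|_{H_\ell}.
\]
\end{lemma}
\begin{proof}
Let $b=(H_\ell u/\sigma,0)$ and $w^\circ=(u,F_\ell u/\sigma)\in\W_\ell$. Then $(\sigma I+A_\ell)w^\circ=b$ and $\|w^\circ\|=\|u\|_{H_\ell}/\sigma$. Define the errors
\[
v(s)=w(s)-w^\circ,\qquad\xi_{k,i}=x_{k,i}-Q_kw^\circ=Q_k[v]_{k,i},\qquad\zeta_{k,i}=z_{k,i}-Q_kw^\circ .
\]
Subtracting $(\sigma I+\sum_kD_kQ_k)w^\circ=b$ from \eqref{eq:w} gives
\begin{equation}
\label{eq:bal}
\sigma v(s)+\sum_{k=0}^\ell\Phi_k(s)=0,
\end{equation}
where
\[
\Phi_k(s)=\eps_k\big(Q_kv(s)-\zeta_{k,i}\big)+D_k\zeta_{k,i}\in\W_k,\qquad s\in J_{k,i}.
\]
Fix $k$ and $i$, and abbreviate $\xi=\xi_{k,i}$, $\zeta=\zeta_{k,i}$, $\zeta^+=\zeta_{k,i+1}$. Line 4 of Algorithm~\ref{alg:cycle} says that $\zeta^+=\xi-\eps_k^{-1}D_k(\xi-\zeta)$. Together with $\|D_k\|\le\eps_k$, this yields
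\begin{equation}
\label{eq:mean}
\|\xi-\zeta^+\|\le\|\xi-\zeta\|,\qquad[\Phi_k]_{k,i}=D_k\xi+\eps_k(\zeta^+-\zeta).
\end{equation}
On $J_{k,i}$ we have $\Phi_k=[\Phi_k]_{k,i}+\eps_k(Q_kv-\xi)$, and $Q_kv-\xi$ has mean zero there. Since $\ip{D_k\xi}{\xi}=0$,
\begin{align*}
\big[\ip{\Phi_k}{v}\big]_{k,i}
&=\ip{[\Phi_k]_{k,i}}{\xi}+\eps_k\big[\|Q_kv-\xi\|^2\big]_{k,i}
\ \ge\ \eps_k\ip{\zeta^+-\zeta}{\xi}\\
&=\frac{\eps_k}2\big(\|\zeta^+\|^2-\|\zeta\|^2+\|\xi-\zeta\|^2-\|\xi-\zeta^+\|^2\big)
\ \ge\ \frac{\eps_k}2\big(\|\zeta^+\|^2-\|\zeta\|^2\big).
\end{align*}
Multiply by $1/m_k$ and sum over $i$ and $k$. By \eqref{eq:bal}, the left side adds up to $-\sigma\int_0^1\|v\|^2\,ds\le0$. The right side telescopes, and $\zeta_{k,1}=-Q_kw^\circ$. Therefore
\begin{equation}
\label{eq:energy}
\sum_{k=0}^\ell\frac{\eps_k}{m_k}\|\zeta_{k,m_k+1}\|^2\le\sum_{k=0}^\ell\frac{\eps_k}{m_k}\|\zeta_{k,1}\|^2\le\eta\|w^\circ\|^2 .
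\end{equation}

Now let $\bar v=\int_0^1v\,ds$. Integrating \eqref{eq:bal} and using the identity in \eqref{eq:mean}, we obtain
\[
(\sigma I+A_\ell)\bar v=-\sum_{k=0}^\ell\frac{\eps_k}{m_k}\big(\zeta_{k,m_k+1}-\zeta_{k,1}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:energy}, the right side has norm at most $2\eta\|w^\circ\|$. By Lemma~\ref{lem:unfold}, the first component of $\bar v$ is $\bar v_1=BH_\ell u-u$. Since $A_\ell$ is skew-symmetric,
\[
\|\bar v_1\|_{H_\ell}^2=\sigma^2\|\bar v_1\|^2+\|F_\ell\bar v_1\|^2
\le\sigma^2\|\bar v\|^2+\|A_\ell\bar v\|^2=\|(\sigma I+A_\ell)\bar v\|^2\le4\eta^2\|w^\circ\|^2 .
\]
This is the first inequality of the lemma. The second follows from \eqref{eq:eta}.
\end{proof}

\begin{lemma}
\label{lem:sym}
The operator $B$ is symmetric on $\X_\ell$.
\end{lemma}
\begin{proof}
Write $\widehat D_k=D_k/\eps_k$. Line 4 reads $z_{k,i+1}=(I-\widehat D_k)x_{k,i}+\widehat D_kz_{k,i}$, with $z_{k,1}=0$. By Lemma~\ref{lem:unfold},
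\[
(\eps_kI-D_k)z_{k,i}=\sum_{i'<i}\Gamma_{k,i-i'}[w]_{k,i'},\qquad
\Gamma_{k,q}=\eps_k(I-\widehat D_k)^2\widehat D_k^{\,q-1}Q_k .
\]
Consider the $\W_\ell$-valued functions that are constant on each $J_{0,i}$, with the $L^2(0,1)$ inner product $(\cdot,\cdot)$. In this space \eqref{eq:w} becomes $\mathcal Lw=b$, where $b$ is regarded as a constant function and
\[
(\mathcal L\psi,\chi)=\Big(\big(\sigma I+\sum_k\eps_kQ_k\big)\psi,\chi\Big)
-\sum_k\frac1{m_k}\sum_{i'<i}\ip{\Gamma_{k,i-i'}[\psi]_{k,i'}}{[\chi]_{k,i}} .
\]
With respect to the intervals $J_{0,i}$, the operator $\mathcal L$ is block lower triangular with positive definite diagonal blocks. Hence it is invertible.

Let $P(u,y)=(u,-y)$. Then $PD_kP=D_k^*$, and $Q_k$ commutes with $P$ and $D_k$. It follows that $P\Gamma_{k,q}P=\Gamma_{k,q}^*$. Define the orthogonal involution $(\mathcal P\psi)(s)=P\psi(1-s)$ for almost every $s$. It reverses the order of the intervals on every level, so the formula above gives $(\mathcal L\mathcal P\psi,\mathcal P\chi)=(\mathcal L\chi,\psi)$. Thus $\mathcal P\mathcal L\mathcal P=\mathcal L^*$ and $\mathcal P\mathcal L^{-1}\mathcal P=(\mathcal L^{-1})^*$. Constant functions of the form $(f,0)$ are fixed by $\mathcal P$. Consequently
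\[
\sigma\ip{Bf}{f'}=\big(\mathcal L^{-1}(f,0),(f',0)\big)
\]
is symmetric in $f$ and $f'$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{th:main}
Assume Conditions~\ref{cond:sac} and~\ref{cond:loc}. For every $j\ge1$, every $\beta\in(0,1]$, and every inactive set, the operator $Z$ of Algorithm~\ref{alg:Z} is symmetric positive definite and satisfies
\begin{equation}
\label{eq:main}
d(Z,H^{-1})\le5\ln\Big(1+C_3\frac{h_{j-1}^p}{\sqrt\beta}\Big)
\end{equation}
and
\begin{equation}
\label{eq:cond}
\cond(ZH)\le e^6\Big(1+\frac{C_3^2h_{j-1}^{2p}}{\lambda_{\min}(H)}\Big).
\end{equation}
Its cost, including the setup, is at most $C(N_j+t_{j-1})$ if $\gamma>p$ and at most $C(N_j+j^2t_{j-1})$ if $\gamma=p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sym}, each term $(I-BH_\ell)^iB$ is symmetric, and hence so are $R$ and $Z$. The operator $I-RH_\ell$ equals $(I-BH_\ell)^\nu$ on $\X_\ell$ and vanishes on $\X_\ell^\perp$. By Lemma~\ref{lem:contr}, the eigenvalues of $RH_\ell$ are within $2^{-\nu}\le\sqrt\delta/8$ of one. So $R$ is positive definite. Since $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$, we get $d(R,H_\ell^{-1})\le\sqrt\delta/4$.

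If $\ell<j-1$, then $\|F_\ell-F_{j-1}\|\le2\eps_\ell\le\sigma\sqrt\delta/8$, and Lemma~\ref{lem:pert} gives $d(H_\ell,H_{j-1})\le\sqrt\delta/4$. This bound is trivial if $\ell=j-1$. Hence $d(R,H_{j-1}^{-1})\le\sqrt\delta/2$. As $\delta\le1$, each eigenvalue $\lambda$ of $RH_{j-1}$ satisfies
\[
(1-\lambda)^2\le\big(e^{\sqrt\delta/2}-1\big)^2\le(e^{1/2}-1)^2\,\delta\le\delta/2 .
\]
Because $I-ZH_{j-1}=(I-RH_{j-1})^2$, the eigenvalues of $ZH_{j-1}$ lie in $[1-\delta/2,1]$. Thus $Z$ is positive definite and $d(Z,H_{j-1}^{-1})\le\delta$.

Let $\widetilde H=\sigma^2I+F^*F$. Lemmas~\ref{lem:approx} and~\ref{lem:pert} give $d(H_{j-1},\widetilde H)\le2\delta$, and therefore
\begin{equation}
\label{eq:tilde}
d(Z,\widetilde H^{-1})\le3\delta .
\end{equation}
Put $\theta=\eps_{j-1}/\sqrt\beta$. If $\theta\le1$, then $\widetilde H=H$ and $\delta=\theta$, and \eqref{eq:main} follows from $3\theta\le5\ln(1+\theta)$. If $\theta>1$, then $\delta=1$ and $H\le\widetilde H\le\theta^2H$. In that case $d(Z,H^{-1})\le3+2\ln\theta\le5\ln(1+\theta)$.

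In both cases $H\le\widetilde H\le H+\eps_{j-1}^2I\le(1+\eps_{j-1}^2/\lambda_{\min}(H))H$. Combined with \eqref{eq:tilde}, this proves \eqref{eq:cond}. The cost bounds follow from Proposition~\ref{prop:cost}.
\end{proof}

\begin{remark}
Take $p=1$, $r=0$, and meshes obtained by uniform halving, as in~\cite{DS}. The condition $\gamma>p$ then reads $2t_{k-1}<t_k$, which is the assumption under which the cost of the W-cycle is estimated in~\cite[Section 4.1]{DS}. So in that setting \eqref{eq:main} replaces \eqref{eq:DS} at the same order of work, and there is no base-level system to solve. For $p>1$, Theorem~\ref{th:main} and Remark~\ref{rem:loc} give the optimal-order preconditioners for higher-order controls asked for in~\cite[Section 6]{DS}.
\end{remark}

\begin{remark}
Interior point methods lead to operators $D+F^*F$. Suppose that $D\ge\beta I$ is symmetric and leaves each $\X^\tau$ invariant, and put $Y=(\beta D^{-1})^{1/2}$. Then $Y(D+F^*F)Y=\beta I+(FY)^*(FY)$. Since $\|Y\|\le1$, the pair $FY$, $YE$ satisfies Condition~\ref{cond:loc} with the same constant. If $Z$ is built from this pair, the bound \eqref{eq:main} holds for $d(YZY,(D+F^*F)^{-1})$, uniformly in $D$. The corresponding estimate of Dr\u{a}g\u{a}nescu and Petra~\cite{DP} involves second derivatives of the function representing $D^{-1/2}$.
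\end{remark}

\section{Applications}
\label{sec:appl}

\subsection{An elliptic-constrained optimal control problem}
Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be convex, and let $K=(-\Delta)^{-1}$ with homogeneous Dirichlet conditions. Let the $\T_k$ be conforming, quasi-uniform simplicial meshes obtained by uniform refinement. Denote by $\V_k\subset H_0^1(\Omega)$ the space of continuous piecewise linear functions, and by $L_k:L^2(\Omega)\to\V_k$ the Galerkin solution operator. The Hessian $H$ is formed with $K_j=L_j$. We take $p=2$ and $r=1$, and write $h=h_j$ and $N=N_j$.

\begin{corollary}
\label{cor:poisson}
Let the controls be piecewise constant, discontinuous piecewise linear, or in $\V_j$ with lumped mass matrix. For every inactive set and every $\beta\in(0,1]$, Algorithm~\ref{alg:Z}, with the coarse operators specified below, has the following properties.
\begin{enumerate}
\item[(i)] $d(Z,H^{-1})\le Ch^2/\sqrt\beta$. In particular, $\cond(ZH)\le C$ if $\beta\ge h^4$.
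\item[(ii)] For controls in $\V_j$, $\cond(ZH)\le C$ with no lower bound on $\beta$.
\item[(iii)] The setup and one application of $Z$ cost $O(N)$ if $n=3$. If $n=2$, they cost $O(N\ln^2N)$, and $O(N)$ when $\beta\ge h^4\ln^5N$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use three classical facts for convex domains~\cite{Braess,BS,Hack}. First, $K=K^*$ is bounded from $L^2$ to $H^2$. Second, $\|K-L_k\|\le Ch_k^2$. Third, a multigrid W-cycle for the Poisson equation, with a sufficiently large fixed number of smoothing steps, costs $O(N_k)$ and contracts the error in $L^2$ uniformly in $k$. A fixed number of such cycles therefore has an error operator $O_k$ with $\|O_k\|\le f_{low}^2/2$.

For $k<j$ let $K_k$ be the nested iteration operator, defined on $L^2(\Omega)$ by
\[
K_0=L_0,\qquad K_k=L_k+O_k(K_{k-1}-L_k).
\]
The numbers $a_k=h_k^{-2}\|K-K_k\|$ satisfy $a_k\le C+a_{k-1}/2$, so they are bounded. Thus Condition~\ref{cond:sac} holds, and Condition~\ref{cond:loc} holds by Remark~\ref{rem:loc}. On $\U_k$, the operator $G_k$ is evaluated by a fixed sequence of $O(N_k)$ linear operations. Transposing these operations and reversing their order evaluates $G_k^*$ at the same order of cost. Hence $\gamma=n$.

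Part (i) now follows from \eqref{eq:main}. For $u\in\V_j$, the inverse inequality gives
\[
\|u\|_{L^2}^2=\ip{\nabla L_ju}{\nabla u}\le Ch^{-2}\|L_ju\|_{L^2}\|u\|_{L^2}.
\]
With the norm equivalence \eqref{eq:lump}, this shows that $\lambda_{\min}(H)\ge ch^4$ for every inactive set. So (ii) follows from \eqref{eq:cond}. Part (iii) follows from Proposition~\ref{prop:cost} and $j\le C\ln N$. For its last claim, note that $\beta\ge h^4\ln^5N$ implies $\delta\le C(\ln N)^{-5/2}$, and hence $\delta\ln(2/\delta)\le C\delta^{4/5}\le C(\ln N)^{-2}$.
\end{proof}

In case (ii), preconditioned conjugate gradients reduce the energy error by a factor $\rho\in(0,1/2)$ in $O(\ln(1/\rho))$ iterations, uniformly in $h$, $\beta$, and $\I$. Each iteration applies $Z$ once and $H$ once, and the latter requires one state and one adjoint solve. By \eqref{eq:lump}, the same preconditioning matrix serves when the control mass matrix is not lumped; the condition number grows by a factor of at most $n+2$.

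\subsection{Image deblurring with box constraints}
For the truncated Gaussian blur on the unit square with piecewise constant images, Condition~\ref{cond:sac} with $p=1$, $r=0$ is the content of~\cite[Lemma A.2 and Theorem A.4]{DS}. The constants, and the admissible $h_0$, depend only on the blurring kernel. Applying the filter one coordinate at a time costs $O(h_k^{-3})$, so $\gamma=3>p$. Theorem~\ref{th:main} gives $d(Z,H^{-1})\le Ch_j/\sqrt\beta$ at a cost of $O(h_j^{-3})$, the order of one blurring step. This holds uniformly in $\beta$ and for every pattern of saturated pixels. It includes patterns with one inactive pixel in each coarse cell, for which $\mu_j$ in \eqref{eq:DS} does not tend to zero.

\section{Conclusions}
\label{sec:concl}
The geometry of the inactive set, the restriction to piecewise constant controls, and the fine base level can all be removed from the multigrid theory of SSNM systems for \eqref{eq:prob}. The resulting spectral distance is of order $\ln(1+h^p/\sqrt\beta)$, and it is sharp in the sense of Proposition~\ref{prop:sharp}.

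Some questions remain. We do not know whether the squared logarithm in the cost is necessary when $\gamma=p$, as for the two-dimensional Poisson problem. For $\gamma<p$ the spectral estimate still holds, but the cost has the additional term in \eqref{eq:cost}. Our results concern the linear systems only and do not bound the number of SSNM steps. Finally, we report no computations, and the numerical constants in Section~\ref{sec:multigrid} were chosen to simplify the proofs.

\appendix
\section{Verification of the local structure condition for continuous controls}
\label{sec:app}
Let $\T_j$ be conforming and simplicial, and let $p=2$, $r=1$. Denote by $\varphi_i$ the hat functions of the interior vertices and by $\omega_i$ their supports, and put $\kappa_i=\int\varphi_i$. The lumped norm of $u=\sum_{i\in\I}u_i\varphi_i$ is given by $\|u\|_\X^2=\sum_i\kappa_iu_i^2$. Comparing the element mass matrices gives
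\begin{equation}
\label{eq:lump}
\|u\|_{L^2}^2\le\|u\|_\X^2\le(n+2)\|u\|_{L^2}^2 .
\end{equation}

\begin{lemma}
\label{lem:cont}
In this setting Condition~\ref{cond:sac} implies Condition~\ref{cond:loc}, with $C_2$ independent of $j$ and $\I$.
\end{lemma}
\begin{proof}
For each $i\in\I$ choose an element $\tau_i\subseteq\omega_i$, and let $\X^\tau=\mathrm{span}\{\varphi_i:\tau_i=\tau\}$. These spaces are orthogonal in the lumped inner product and have dimension at most $n+1$. Let $q_iv$ be the affine function that agrees with $\pi_jv$ on $\tau_i$, and define
\[
Ev=\sum_{i\in\I}\kappa_i^{-1}\Big(\int_{\omega_i}\varphi_i\,q_iv\Big)\varphi_i .
\]
If $v$ is supported in $\tau$, then $Ev\in\X^\tau$. By shape regularity, $\|q_iv\|_{L^2(\omega_i)}\le C\|v\|_{L^2(\tau_i)}$. Since $q_i$ reproduces affine functions, the Bramble--Hilbert lemma on the patch gives
\[
\|v-q_iv\|_{L^2(\omega_i)}\le Ch_j^2|v|_{H^2(\omega_i)} .
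\]

Let $\iota:\X\to L^2(\Omega)$ be the inclusion. Its adjoint is given by the formula for $E$ with $v$ in place of $q_iv$. Using $\int\varphi_i^2\le\kappa_i$ and the bounded overlap of the patches, we get
\begin{align*}
\|Ev\|_\X^2&\le\sum_{i\in\I}\|q_iv\|_{L^2(\omega_i)}^2\le C\|v\|^2,\\
\|(\iota^*-E)v\|_\X^2&\le\sum_{i\in\I}\|v-q_iv\|_{L^2(\omega_i)}^2\le Ch_j^4|v|_{H^2(\Omega)}^2 .
\end{align*}
Since $\|\iota\|\le1$, Condition~\ref{cond:sac} now yields
\[
\|F-KE^*\|\le\|(K_j-K)\iota\|+\|(\iota^*-E)K^*\|\le Ch_j^2 .\qedhere
\]
\end{proof}

\end{document}
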